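\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oU}{\overline{U}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oE}{E^{\mathrm{can}}}
\newcommand{\tX}{\widetilde{X}}
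\newcommand{\tC}{\widetilde{C}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title{Irreducible symplectic compactifications from one complete curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Liu and Xu proved that a non-isotrivial Lagrangian fibration with simple very general fibers has an irreducible symplectic compactification, provided that it is given over all codimension one points of a projective base and that its symplectic form has no poles at infinity. We show that one complete curve in the smooth locus of a quasi-projective base is enough. The projective base and the regularity of the form over its boundary are then consequences. We also replace the conditions on the fibers by a necessary and sufficient one.
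\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Irreducible symplectic varieties are the symplectic factors in the decomposition theorem for klt varieties with trivial canonical class \cite{HP19}. One of the few ways to produce them is to compactify a Lagrangian fibration that is known only over an open part of its base. Laza, Sacc\`a and Voisin \cite{LSV17} did this explicitly for the intermediate Jacobians of the hyperplane sections of a cubic fourfold.

Sacc\`a \cite{Sac24} found a general method, based on the minimal model program. It compactifies a fibration $\pi_0\colon X_0\to B$ over a projective variety under two conditions: the image of $\pi_0$ contains every codimension one point of $B$, and the symplectic form has no poles on a smooth compactification of $X_0$. Liu, Liu and Xu \cite[Theorem 1.1]{LLX25} proved that the result is irreducible symplectic if, in addition, $\pi_0$ is not isotrivial and its very general fibers are simple. This gave them a $42$-dimensional example with $b_2\geq 24$; see \cite{BMS26} for a survey of this and related constructions. To apply these theorems one has to find the right projective base first, and then control the fibration along each of its divisors.

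We prove that it is enough to control the fibration along a single complete curve.

\subsection{Existence}

\begin{theorem}[Section \ref{ss-irr}]\label{thm-main}
Let $(X_0,\sigma_0)$ be a holomorphic symplectic manifold, and let $\pi_0\colon X_0\to U$ be a dominant morphism to a normal quasi-projective variety whose image contains all codimension one points. Suppose that $\sigma_0$ is regular on a smooth compactification of $X_0$ relative to $U$; this is automatic if $\pi_0$ is projective. If
\begin{enumerate}[(1)]
\item $U_{\reg}$ contains a complete curve, and
\item $\pi_0$ is not isotrivial and its very general fibers are Lagrangian simple abelian varieties,
\end{enumerate}
then there are a normal projective variety $B\supset U$ with $\codim_B(B\setminus U)\geq2$, and a $\QQ$-factorial terminal irreducible symplectic variety $\oX\supset X_0$ with a Lagrangian fibration $\oX\to B$, extending $\sigma_0$ and $\pi_0$.
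\end{theorem}

The case of projective $U$ is \cite[Theorem 1.1]{LLX25}. In general nothing is assumed over the boundary of $U$, and $U$ may be an arbitrarily small Zariski neighborhood of the curve. The curve is not assumed to move, and it may lie inside the discriminant.

\begin{remark}
The following examples explain the hypotheses. Let $S\to\PP^1$ be a general rational elliptic surface and $F$ a smooth fiber.
\begin{enumerate}[(a)]
\item The surface $S\setminus F$ is symplectic and rational, so it has no symplectic compactification. Thus (1) cannot be dropped.
\item Blow up a point of $F$ and remove the strict transform of $F$. The result is a rational symplectic surface which surjects onto $\PP^1$. Thus the relative extension of $\sigma_0$ is needed when $\pi_0$ is not proper.
\item The product of $S\setminus F$ with an elliptic K3 surface satisfies (1) and is uniruled. Thus some irreducibility is needed even for a symplectic compactification.
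\end{enumerate}
\end{remark}

\subsection{A necessary and sufficient condition}

Hypothesis (2) excludes isotrivial fibrations and Hilbert schemes of elliptic K3 surfaces. To state the exact condition, we pass to a proper model over $U$, which exists by Lemma \ref{lem-proper}.

So let $\pi\colon X\to U$ be a Lagrangian fibration, and let $\VV$ be the variation of rational Hodge structure $R^1\pi_*\QQ$ over its smooth locus. For a prime divisor $\Gamma\subset U$, let $m_\Gamma$ be the greatest common divisor of the multiplicities of $\pi^*\Gamma$ over the generic point of $\Gamma$. A finite cover $U'\to U$ by a normal variety is \emph{admissible} if its ramification indices over each $\Gamma$ divide $m_\Gamma$.

\begin{theorem}[Section \ref{ss-irr}]\label{thm-iff}
Let $\pi\colon X\to U$ be a Lagrangian fibration of a $\QQ$-factorial terminal symplectic variety $(X,\sigma)$, and suppose that $U_{\reg}$ contains a complete curve. The following are equivalent.
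\begin{enumerate}[(1)]
\item The morphism $\pi$ is the restriction, over an open subset $U\subset B$, of a Lagrangian fibration $\oX\to B$ of an irreducible symplectic variety.
\item On every admissible cover of $U$, the pull-back of $\VV$ is an irreducible variation of rational Hodge structure with non-trivial monodromy.
\end{enumerate}
In this case $\codim_B(B\setminus U)\geq 2$, and $\oX$ can be chosen $\QQ$-factorial and terminal, with symplectic form extending $\sigma$.
\end{theorem}

The proofs start from the following positivity statement.

\begin{theorem}[Section \ref{ss-nef}]\label{thm-nef}
If $X\to U$ is a Lagrangian fibration of a symplectic variety, then $T_U$ is nef on every complete curve $C\subset U_{\reg}$.
\end{theorem}

The link between $T_U$ and the Hodge bundle is classical \cite{DM96,Fre99,Mat05}, and its positivity underlies the proof of Hwang's theorem in \cite{BS23}. The point of Theorem \ref{thm-nef} is that $U$ need not be compact and all fibers over $C$ may be singular. The theorem implies that $[C]$ is a movable class on a compactification of $U_{\reg}$. We then show that irreducibility of $\VV$ forces the tangent bundle to have positive slopes for this class. It follows that the boundary has numerical dimension zero and that $\sigma$ has no poles over it, and the minimal model program finishes the construction.

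Several ideas come from earlier work. Lemma \ref{lem-jets} is an analogue, for movable classes, of Ottem's theorem on subvarieties with ample normal bundle \cite{Ott16}. The use of periods along the fibers of the period map in Proposition \ref{prop-K} follows \cite{vGV16,Bak22}. The passage from an almost holomorphic fibration to a regular one is as in \cite{GLR13}, and our use of the decomposition theorem adapts \cite{LLX25}.

We do not obtain a new value of $b_2$, and we do not know whether the curve may be allowed to meet the singular locus of $U$.

Section \ref{sec-pre} contains background and three results on movable classes. Section \ref{sec-pos} proves the positivity of the base, and Section \ref{sec-exist} constructs the compactifications.

\subsection*{Notations and conventions}
\begin{itemize}
\item Varieties are irreducible and quasi-projective over $\CC$. Global holomorphic forms on them are algebraic. Curves are irreducible.
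\item The letter $N$ denotes a sufficiently large integer, which may change from line to line. Line bundles are often written additively.
\end{itemize}

\section{Preliminaries}\label{sec-pre}

\subsection{Symplectic varieties and Lagrangian fibrations}

A \emph{symplectic variety} is a normal variety $X$ with a closed non-degenerate $2$-form $\sigma$ on $X_{\reg}$ that is regular on a resolution. If $X$ is smooth, it is a \emph{holomorphic symplectic manifold}. It is \emph{irreducible symplectic} if it is projective and $\sigma$ generates the algebra of reflexive forms on every finite quasi-\'etale cover.

A \emph{Lagrangian fibration} is a projective surjective morphism with connected fibers onto a normal variety, whose general fiber is a Lagrangian submanifold of $X_{\reg}$. Such a fiber is an abelian variety. The fibration is \emph{isotrivial} if its period map is constant.

\begin{theorem}\label{thm-known}
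Let $\oX$ be a projective symplectic variety.
\begin{enumerate}[(a)]
\item \cite[Theorem 1.5]{HP19} Some finite quasi-\'etale cover of $\oX$ is a product of an abelian variety, strict Calabi--Yau varieties and irreducible symplectic varieties.
\item Suppose that $\oX$ is irreducible symplectic and $\opi\colon\oX\to B$ is a Lagrangian fibration. Then $\opi$ is equidimensional and $B$ is $\QQ$-factorial of Picard number one \cite[Theorem 3]{Sch20}. Over the smooth locus, $R^1\opi_*\mathbb{R}$ is an irreducible variation of Hodge structure (Voisin; see \cite[Lemma 5]{Bak22}).
\end{enumerate}
\end{theorem}

The next lemma is the relative form of \cite[Theorem 2.3]{Sac24}.

\begin{lemma}[Sacc\`a]\label{lem-proper}
Let $\pi_0\colon X_0\to U$ and $\sigma_0$ be as in the first two sentences of Theorem \ref{thm-main}, with very general fibers connected, projective and Lagrangian. Then $\pi_0$ and $\sigma_0$ extend to a Lagrangian fibration $X\to U$ of a $\QQ$-factorial terminal symplectic variety.
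\end{lemma}

\begin{proof}
On a smooth relative compactification, the top power of $\sigma_0$ defines an effective canonical divisor $G$ disjoint from $X_0$. It is vertical, and over every prime divisor of $U$ there is a prime divisor not contained in $G$. Thus $G$ is very exceptional over $U$. By \cite[Theorem 1.8]{Bir12}, an MMP with scaling over $U$ terminates and contracts $G$. Its steps take place in the support of $G$, so they do not change $X_0$.
\end{proof}

\subsection{Movable classes}

Let $Y$ be a smooth projective variety of dimension $n$. A curve class $\alpha$ is \emph{movable} if it is non-negative on effective divisors. A non-zero movable class is positive on big divisors. Torsion-free sheaves have Harder--Narasimhan filtrations with respect to $\alpha$, and the extreme slopes $\mu_{\max}$ and $\mu_{\min}$ are additive under reflexive tensor products \cite[Section 2]{CP19}. A foliation with $\mu_{\min}>0$ has algebraic leaves \cite[Theorem 1.1]{CP19}.

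\begin{lemma}\label{lem-current}
Let $C\subset Y$ be a curve with $T_Y|_C$ nef. If a closed $(1,1)$-current $\Theta$ satisfies $\Theta\geq\gamma$ for a continuous real form $\gamma$, then $[\Theta]\cdot C\geq\int_C\gamma$. In particular, $[C]$ is movable.
\end{lemma}

\begin{proof}
Let $\omega$ be a K\"ahler form in an ample class $A$, and let $\epsilon>0$ be rational. The class $\cO(1)+\epsilon A$ is ample on $\PP(T_Y|_C)$. Hence $\cO(1)$ has a metric with curvature $>-\epsilon\omega$ over a neighborhood of $C$ \cite[Proposition 3.3]{DP04}. Patch it with a fiberwise positive metric, using a cut-off function on $Y$. We obtain a metric on $\cO_{\PP(T_Y)}(1)$ with curvature $\geq -\beta$, where $\beta\geq0$ is a smooth form on $Y$ equal to $\epsilon\omega$ near $C$.

Let $c$ exceed all Lelong numbers of $\Theta$. Demailly's regularization theorem \cite[Theorem 1.1]{Dem92} gives smooth forms $\Theta_k\in[\Theta]$ with $\Theta_k\geq\gamma-c\beta-\epsilon_k\omega$ and $\epsilon_k\to0$. Integrate over $C$, and let $k\to\infty$ and $\epsilon\to0$.
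\end{proof}

For the rest of this section, $\alpha$ is movable and $0\neq\cF\subset T_Y$ is a foliation with $\mu:=\mu_{\min}(\cF)>0$. We allow $\cF=T_Y$.

\begin{lemma}\label{lem-jets}
Let $L$ be a line bundle with $\ell:=L\cdot\alpha\geq0$. The restriction of $H^0(Y,L)$ to a leaf of $\cF$ has dimension at most $2\binom{n+\lfloor 2\ell/\mu\rfloor}{n}$.
\end{lemma}

\begin{proof}
Put $\cK_0=H^0(Y,L)\otimes\cO_Y$. For $j\geq1$, let $\cK_j\subset\cK_0$ be the kernel of the map to the $(j-1)$-jets of $L$ along the leaves. It is defined where $\cF$ is a subbundle, and we extend it to a saturated subsheaf. The filtration stabilizes at a subsheaf $\cK_\infty$. By semicontinuity, it suffices to bound the rank $r$ of $\cK_0/\cK_\infty$.

Outside codimension two, $\cK_j/\cK_{j+1}$ embeds in $\Sym^j\cF^*\otimes L$. So its rank $r_j$ is at most $\binom{j+n-1}{n-1}$, and its slope is at most $\ell-j\mu$. Since $\cK_0/\cK_\infty$ is globally generated, $\sum_j r_j(\ell-j\mu)\geq0$. Therefore the indices $j\leq2\ell/\mu$ contribute at least half of $r=\sum_j r_j$.
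\end{proof}

\begin{proposition}\label{prop-liouville}
Let $L$ be a line bundle with $L\cdot\alpha=0$. Let $h$ be a singular metric on $L$ with curvature current $\Theta\geq0$, smooth on a dense Zariski open set $Y'$. Then $\Theta(u,\bar u)=0$ for all $u\in\cF|_{Y'}$.
\end{proposition}

\begin{proof}
The leaves are algebraic. So on a resolution $\nu\colon Y_1\to Y$, the closures of the general leaves are the general fibers of a morphism. Suppose the conclusion fails. Then a general fiber contains a smooth complete intersection curve $R$, meeting the regular locus of $\cF$, with $\delta:=\int_{R\cap Y'}\Theta>0$. We may take $R$ to be a connected component of a transverse intersection of divisors of $Y_1$.

By the Ohsawa--Takegoshi--Manivel theorem \cite[Chapter 13]{Dem12}, there is an ample divisor $A$ on $Y_1$ such that, for all $m\geq0$, every section of $(m\nu^*L+A)|_R\otimes\mathcal I(h^m|_R)$ extends to $Y_1$. This line bundle on $R$ has degree at least $m\delta$. So the restriction of $H^0(Y,mL+\nu_*A)$ to the leaf has unbounded dimension. As $(mL+\nu_*A)\cdot\alpha$ does not depend on $m$, this contradicts Lemma \ref{lem-jets}.
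\end{proof}

\section{Positivity of the base}\label{sec-pos}

Throughout this section, $\pi\colon X\to U$ is a Lagrangian fibration of a symplectic variety $(X,\sigma)$ of dimension $2n$, and $C\subset U_{\reg}$ is a complete curve with normalization $f\colon\tC\to U_{\reg}$.

Let $U^\circ\subset U_{\reg}$ be a dense open set over which $\pi$ is smooth. Choose a smooth projective compactification $\oU$ of $U_{\reg}$ whose boundary is a divisor $D$. Choose a smooth projective model $\tpi\colon\tX\to\oU$ which, over $U_{\reg}$, is the functorial resolution of $X$. Vector fields on $X_{\reg}$ lift to that resolution \cite[Corollary 4.7]{GKK10}. We write $T$, $\Omega$, $K$ for the tangent, cotangent and canonical bundles of $\oU$, and put $\alpha=[C]$. Note that $D\cdot\alpha=0$.

\subsection{The Hodge metric}

Fix a K\"ahler form $\omega_H$ in an ample class on $\tX$. It defines a polarization $Q$ of $\VV=R^1\pi_*\QQ$ on $U^\circ$. Let $\nabla$ be the flat connection, $E=V^{1,0}$ the Hodge bundle, and $\theta\colon E\to V^{0,1}\otimes\Omega$ the Higgs field. We identify $V^{0,1}$ with $E^*$ by $Q$.

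Call a $2$-form $\tau$ \emph{fiberwise zero} if it restricts to zero on the fibers $F$ over $U^\circ$. It then defines an $E$-valued $1$-form
\[
s_\tau(u)=(\iota_{\tilde u}\tau)|_F,
\]
where $\tilde u$ is any lift of the tangent vector $u$. If $\tau$ is closed, then $\nabla s_\tau=0$, because pairing $s_\tau$ with a flat family of $1$-cycles amounts to integrating $\tau$ over these cycles.

The form $s=s_\sigma$ is an isomorphism. We use it to identify $T=E$ and $\Omega=V^{0,1}$ over $U^\circ$, and $|\cdot|$ always denotes the Hodge norm. Since $\nabla s=0$, the Donagi--Markman cubic
\[
c(u,v,w)=Q(\theta_uv,w)
\]
is symmetric \cite{DM96}.

Let $e$ be a holomorphic section of the Higgs bundle of a polarized variation, with $\theta e=0$. Where $e\neq0$, Griffiths' curvature formula (see \cite[Section 7]{Sch73}) gives
\begin{equation}\label{eq-curv}
\partial\bar\partial\log|e|^2\,(u,\bar u)=\frac{|(\nabla^h_ue)^\perp|^2+|\theta_u^*e|^2}{|e|^2}.
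\end{equation}
Here $\nabla^h=\nabla-\theta-\theta^*$ is the Chern connection, and $\perp$ denotes the component orthogonal to $e$. Thus $\log|e|$ is plurisubharmonic. If \eqref{eq-curv} vanishes, then the line spanned by $e$, viewed in the flat bundle through the Hodge decomposition, is preserved by $\nabla_u$ and $\nabla_{\bar u}$.

\begin{lemma}\label{lem-est}
Let $\tau$ be a fiberwise zero $2$-form on $\tpi^{-1}(W)$, where $W\subset\oU$ is Zariski open and contains $U_{\reg}$. Let $\xi$ and $u$ be local holomorphic sections of $\Omega$ and $T$.
\begin{enumerate}[(a)]
\item The norm $|\xi|$ is locally bounded on $U_{\reg}$.
\item If $u$ is tangent to a prime divisor $\Gamma\subset W$, then $|s_\tau(u)|$ is bounded near a general point of $\Gamma$.
\item The form $s_\tau$ is locally square integrable on $W$, and on every holomorphic disc in $W$ that meets $U^\circ$.
\item Near a general point of a component $\{t=0\}$ of $D$, both $|\xi|$ and $|s_\tau(u)|$ are $O(|t|^{-N})$.
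\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may take $\xi$ algebraic. Define a vertical vector field $v_\xi$ by $\iota_{v_\xi}\sigma=\pi^*\xi$. It is regular on $X_{\reg}$, hence on $\tX$, over the domain of $\xi$ in $U_{\reg}$. Up to a constant, $|\xi|$ is the length of the invariant field $v_\xi|_F$ for the flat metric in the class of $\omega_H|_F$. That metric is the average of the translates of $\omega_H|_F$. So $|\xi|$ is at most a constant times $\sup_F\|v_\xi\|_{\omega_H}$, which is locally bounded because $\tpi$ is proper.

(b) After blowing up over $\Gamma$, we may assume that near a general point of $\Gamma$ the divisor $\tpi^{-1}(\Gamma)$ has normal crossings and its strata are smooth over $\Gamma$. Then $u$ has local holomorphic lifts, hence a $C^\infty$ lift $\tilde u$ across the singular fibers. The form $\iota_{\tilde u}\tau$ is bounded, and the fibers have constant volume. So
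\[
|s_\tau(u)|^2=\int_F i\,\iota_{\tilde u}\tau\wedge\overline{\iota_{\tilde u}\tau}\wedge\omega_H^{n-1}
\]
is bounded.

(c) The $(1,1)$-form $\omega_\tau$ associated with $u\mapsto|s_\tau(u)|^2$ is a constant multiple of
\begin{equation}\label{eq-push}
\tpi_*(\tau\wedge\bar\tau\wedge\omega_H^{n-1}).
\end{equation}
This is a proper push-forward of a smooth form, so it is locally integrable. The same argument applies after base change to a disc and resolution.

(d) The field $t^Nv_\xi$ and the form $t^N\tau$ are regular over the given point. Apply the proofs of (a) and (b) to them, with $tu$ in place of $u$.
\end{proof}

Let $(t,w_2,\dots,w_n)$ be coordinates at a general point of a prime divisor $\{t=0\}\subset U_{\reg}$, and put $\rho=|\partial_t|^2$. By (a), the Hodge metric on $T$ dominates a smooth metric. By (b), the $|\partial_{w_i}|$ are bounded. The triangle inequality then gives
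\begin{equation}\label{eq-model}
\Big|a\,\partial_t+\sum_i b_i\,\partial_{w_i}\Big|^2\asymp\rho\,|a|^2+\sum_i|b_i|^2 .
\end{equation}
Here $\rho$ is bounded below by a positive constant, and it is integrable by (c). We will use two further facts.

\begin{enumerate}
\item[(E)] \emph{A holomorphic section of $\End T$ or $\wedge^2\Omega$ over $U^\circ$ of bounded norm extends to $U_{\reg}$, with poles of finite order along $D$.} Indeed, its coefficients are $O(\sqrt\rho)$, hence square integrable, near general points of divisors of $U_{\reg}$. Along $D$ we use (d).
\item[(U)] \emph{Suppose that a flat unitary bundle on a punctured disc has $r$ holomorphic sections whose Gram matrix is bounded and has bounded inverse. Then the monodromy fixes a subspace of dimension $r$.} Indeed, the components of a bounded section in the non-trivial eigenspaces tend to zero at the puncture.
\end{enumerate}

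\subsection{Nefness}\label{ss-nef}

\begin{proof}[Proof of Theorem \ref{thm-nef}]
Suppose not. Then the maximal destabilizing subbundle $\cA\subset f^*\Omega$ has slope $\mu>0$. Let $Y$ be the blow-up of $\tC\times\oU$ along the graph of $f$, with projections $r\colon Y\to\tC$ and $g\colon Y\to\oU$. The exceptional divisor is $P=\operatorname{Proj}\Sym f^*\Omega$, and $\cO_P(-P)=\cO_P(1)$. Let $\cB\subset g^*\Omega$ be the sheaf of sections whose restriction to $P$ lies in $r^*\cA$.

Choose a generically finite morphism $\nu\colon Y'\to Y$ from a smooth projective variety, such that $\VV$ is defined outside a normal crossing divisor containing $\nu^{-1}(P)$ and has unipotent local monodromy. The canonical extension $\oE$ of $E$ to $Y'$ is nef \cite[Section 4]{Kaw81}. By the norm estimates of \cite{Sch73}, the order of a section of $(\oE)^*$ along a prime divisor equals the generic Lelong number of the logarithm of its norm. By these estimates and Lemma \ref{lem-est}(a), the identification $\Omega=E^*$ extends near $\nu^{-1}(P)$ to a morphism
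\[
\Psi\colon\nu^*g^*\Omega\to(\oE)^*.
\]
Fix a component $P'$ of $\nu^*P$ dominating $P$, of multiplicity $k$. Let $j\geq0$ be the least order of vanishing along $P'$ of $\Psi(\xi)$, for local sections $\xi$ of $\cB$.

\medskip
\textbf{Step 1.} We show that $a:=j/k<1$. Take a disc with coordinate $\zeta$, transverse to $P'$ at a general point and contained in the fiber over a point $x\in\tC$. In local coordinates its image in $U$ is
\[
\gamma(\zeta)=f(x)+\zeta^kz+\cdots,
\]
where $z$ is a general tangent vector at $f(x)$. Choose a section $\xi$ of $\cB$ with $\xi(z)\neq0$. Then $\xi(\gamma')=\langle\Psi(\xi),s(\gamma')\rangle$ vanishes to order exactly $k-1$. In weight one, the nilpotent orbit theorem shows that the Hodge metric on $\oE$ is bounded below on the disc. So $s(\gamma')$ is a holomorphic section of $\oE$ by Lemma \ref{lem-est}(c). Hence $j\leq k-1$.

\medskip
\textbf{Step 2.} For a local section $\xi$ of $\cB$, the function $\log|\xi|$ is plurisubharmonic near $P$, with generic Lelong number at least $a$ along $P$. Hence $\log|\xi|-a\log|t|$ is plurisubharmonic, where $t$ is an equation of $P$. It follows that $\Psi(\xi)$ vanishes on the divisor $Z=\lceil a\,\nu^*P\rceil$. Sections of $g^*\Omega(-P)$ vanish to order at least $k>j$ along $P'$. Therefore $\Psi$ induces a non-zero map
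\[
\nu^*r^*\cA|_{P'}\longrightarrow(\oE)^*(-Z)|_{P'}.
\]

\medskip
\textbf{Step 3.} Restrict this map to a general member $R$ of a covering family of curves on $P'$, of degree $d\geq0$ over $\tC$. On the normalization of $R$ the source is semistable of slope $d\mu$, while $\oE$ is nef. Since $Z-a\nu^*P$ is effective and does not contain $P'$, we get
\[
d\mu\leq-Z\cdot R\leq-a\,\nu^*P\cdot R .
\]
Let $\Phi$ be the class of a fiber of $P\to\tC$. By \cite{BDPP13}, the class $a\,\cO_P(1)-\mu\Phi$ is pseudoeffective on $P'$, hence on $P$. Now $r_*\cO_P(m)=\Sym^mf^*\Omega$ has maximal slope $m\mu$, so pseudoeffectivity forces $\mu\leq a\mu$. This contradicts Step 1.
\end{proof}

By Lemma \ref{lem-current}, the class $\alpha$ is movable. From now on, slopes and degrees on $\oU$ are taken with respect to $\alpha$. Let $\Delta\subset\oU$ be the closure of the union of the prime divisors of $U_{\reg}$ around which $\VV$ has non-trivial monodromy.

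\begin{lemma}\label{lem-degree}
\begin{enumerate}[(a)]
\item For a subsheaf $\cG\subset\Omega$, the Hodge metric induces a singular metric of semipositive curvature on $ND-\det\cG$. In particular, $\mu_{\max}(\Omega)\leq0$.
\item A subsheaf $\cS\subset T$ tangent to every component of $\Delta$ has degree at most zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e$ be a local generator of $\det\cG(-ND)$. By \eqref{eq-curv}, $\log|e|$ is plurisubharmonic on $U^\circ$. By Lemma \ref{lem-est}, it is bounded above near general points of all divisors. So it extends to a plurisubharmonic function. Hence $ND-\det\cG$ is pseudoeffective, and the slope bound follows from $D\cdot\alpha=0$.

(b) Let $\cS_0$ be the kernel of $u\mapsto\theta_u$ on $\cS$. By the symmetry of $c$, the Higgs field kills $\cS_0\subset E$. The quotient $\cS/\cS_0$ embeds in $V^{0,1}\otimes V^{0,1}$, which the Higgs field also kills. So the proof of (a) applies to both sheaves, once we bound $|u|$ and $|\theta_u|$ for local sections $u$ of $\cS$.

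Along $\Delta$, these norms are bounded by Lemma \ref{lem-est}(b) and by the Schwarz lemma for the period map. Across any other divisor of $U_{\reg}$ the variation extends, and then $s$ extends by Lemma \ref{lem-est}(c), so they are bounded again. Along $D$ they grow polynomially, by Lemma \ref{lem-est}(d) and the Schwarz lemma.
\end{proof}

\subsection{A global two-form}

We do not yet know that $\sigma$ is regular on $\tX$. The curve $C$ provides a substitute.

\begin{lemma}\label{lem-phi}
There is a form $\sigma'\in H^0(\tX,\Omega^2_{\tX})$ with the following property. If $\sigma'$ is fiberwise zero, and $\phi\in\End(T_{U^\circ})$ is defined by $s':=s_{\sigma'}=s\circ\phi$, then:
\begin{enumerate}[(a)]
\item $\phi$ is regular on $U_{\reg}$, and it is the identity on the tangent lines of $C$;
\item $|\phi|$ is bounded near general points of divisors of $U_{\reg}$, and grows polynomially near general points of $D$;
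\item the endomorphism $\phi\oplus\phi^t$ of $E\oplus E^*$ commutes with $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of $\tpi^{-1}(C)$ dominating $C$, and let $Z'$ be a resolution of it. The variety $Z'$ is projective. By \cite[Proposition 8.2.6]{Del74}, the groups $H^2(\tX,\CC)$ and $H^2(\tpi^{-1}(U_{\reg}),\CC)$ have the same image in $H^2(Z',\CC)$. Taking components of type $(2,0)$, we find $\sigma'$ with $\sigma'|_{Z'}=\sigma|_{Z'}$.

(a) For a local $1$-form $\xi$ on $U_{\reg}$, we have $\iota_{v_\xi}\sigma'=\tpi^*(\phi^t\xi)$. The left side is regular, so $\phi^t\xi$ is regular. The flow of $v_\xi$ preserves the fibers of $\tpi$, so $v_\xi$ is tangent to $Z$. Hence $\tpi^*(\xi-\phi^t\xi)=\iota_{v_\xi}(\sigma-\sigma')$ restricts to zero on $Z_{\reg}$. Thus $\xi$ and $\phi^t\xi$ agree on $C$, for every $\xi$.

(b) In the coordinates of \eqref{eq-model}, the norms $|\phi\partial_{w_i}|=|s'(\partial_{w_i})|$ are bounded by Lemma \ref{lem-est}(b). Also $|\phi\partial_t|=O(\sqrt\rho)$, because $\phi$ is regular. So $|\phi|$ is bounded by \eqref{eq-model}. Along $D$ we use Lemma \ref{lem-est}(d).

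(c) The equation $\nabla s'=0$ gives $c(u,\phi v,w)=c(\phi u,v,w)$. By symmetry, $c(u,\phi v,w)=c(u,v,\phi w)$, which is the claim.
\end{proof}

We fix such a form $\sigma'$.

\begin{lemma}\label{lem-descent}
Suppose that $\sigma'$ is fiberwise zero. Let $p\colon\oU\dashrightarrow\PP^M$ be defined by sections of a line bundle $L$ with $L\cdot\alpha\leq0$. Then $s'$ does not restrict to zero on the general fiber of $p$.
\end{lemma}

\begin{proof}
By \eqref{eq-push}, $\omega':=\omega_{\sigma'}$ is a closed positive current on $\oU$ with integrable coefficients. Near a smooth point of $C$, choose a $1$-form $\xi$ with $\xi|_C\neq0$, and put $\eta=\phi^t\xi$. Then $\eta|_C=\xi|_C$ and $|\eta(u)|\leq|\xi|\,|s'(u)|$. So $\omega'\geq\chi\, i\eta\wedge\bar\eta$ for a small cut-off function $\chi$. Lemma \ref{lem-current} gives $[\omega']\cdot\alpha>0$.

Choose a resolution $\nu\colon U_1\to\oU$ on which $p$ factors as $U_1\xrightarrow{q}Y\to\PP^M$. Here $Y$ is smooth and projective, $q$ is surjective with connected fibers, and $Y\to\PP^M$ is generically finite onto its image. The hyperplane class $A$ is big on $Y$. Since $L-\nu_*q^*A$ is effective, we have $\nu_*q^*A\cdot\alpha=0$.

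Suppose that $s'$ vanishes on the general fibers of $q$. As $\omega'$ is closed, it equals $q^*\omega_Y$ on a Zariski open set, for some form $\omega_Y$. This form extends to a closed positive current on $Y$: it is a constant multiple of $q_*(\omega'\wedge\omega_1^{d})$, where $\omega_1$ is a K\"ahler form on $U_1$ and $d$ is the fiber dimension. Since $\omega'$ has no mass on divisors, $\omega'\leq\nu_*q^*\omega_Y$. The class $NA-[\omega_Y]$ is pseudoeffective, so $[\omega']\cdot\alpha\leq N\nu_*q^*A\cdot\alpha=0$. This is a contradiction.
\end{proof}

\subsection{Strict positivity}

In this subsection we assume:
\begin{equation}\label{eq-hyp}
\text{$\VV$ is an irreducible variation, and either $\pi$ is not isotrivial or $\Delta\neq0$.}
\end{equation}

\begin{lemma}\label{lem-irr}
\begin{enumerate}[(a)]
\item If $g\neq1$ lies in the monodromy group, then no non-zero vector of $\VV_\CC$ is fixed by all conjugates of $g$.
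\item If $\pi$ is not isotrivial, then $E$ contains no non-zero local flat section of $\VV_\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The invariants of a normal subgroup form a sum of isotypic components of the semisimple local system $\VV$. So they form a rational subvariation \cite[Section 4.2]{Del71}, which is proper and hence zero.

(b) The local flat sections lying in $E$ form a local system $W$. Suppose $W\neq0$. Let $\mathfrak s$ be the space of flat endomorphisms $e$ of $\VV$ with $Q(ex,y)+Q(x,ey)=0$. Its complexification contains the map that is $i$ on $W$, $-i$ on $\overline W$, and zero on the orthogonal complement. By the theorem of the fixed part, $\mathfrak s$ is a rational Hodge structure. So $\mathfrak s\VV$ is a non-zero subvariation, and $\mathfrak s\VV=\VV$.

We claim that every $e\in\mathfrak s_\CC$ has image in $W\oplus\overline W$. This is clear for $e$ of type $(1,-1)$ or $(-1,1)$. If $e$ has type $(0,0)$, then $c(u,ev,w)=-c(u,v,ew)$. By the symmetry of $c$,
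\[
c(eu,v,w)=-c(u,ev,w)=c(u,v,ew)=-c(eu,v,w).
\]
So $\theta$ vanishes on the subvariation $e\VV_\CC$, whose two Hodge components are therefore flat. This proves the claim. Hence $\VV_\CC=W\oplus\overline W$ and $\pi$ is isotrivial, a contradiction.
\end{proof}

\begin{proposition}\label{prop-K}
We have $K\cdot\alpha<0$.
\end{proposition}

\begin{proof}
Otherwise $K\cdot\alpha=0$, by Theorem \ref{thm-nef}. We derive a contradiction in each case of \eqref{eq-hyp}.

\medskip
\textbf{Case 1.} Suppose that $\pi$ is not isotrivial. The restriction of $\sigma'$ to the fibers is a flat section of $\wedge^2E$. Its contractions with flat covectors are flat sections of $E$. So $\sigma'$ is fiberwise zero by Lemma \ref{lem-irr}(b).

Cusp forms of a large and divisible weight $k$ embed the moduli space of polarized abelian varieties. They pull back to sections of $(\det E)^k$ of bounded norm. By Lemma \ref{lem-est}(a) and (d), these are sections of $-kK+ND$, which has degree zero. So Lemma \ref{lem-descent} applies to the period map. We contradict it by showing that $s'$ vanishes on a connected component $R$ of a general fiber.

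After shrinking $U^\circ$, these components are the fibers of a topological fiber bundle. Along $R$, the bundle $E$ is flat and has finite monodromy. Let $\gamma$ be a loop in $R$ with trivial monodromy, and move it into the nearby fibers. The periods $\int_\gamma s'$ form a local section of $E$, which is flat because $\nabla s'=0$. They vanish by Lemma \ref{lem-irr}(b).

Thus the components of $s'$ are exact on the finite cover of $R$ that trivializes $\VV$. By Lemma \ref{lem-est}(c), they extend holomorphically to the smooth completion of any algebraic curve in this cover. So they are zero, as required.

\medskip
\textbf{Case 2.} Suppose that $\pi$ is isotrivial and $\Delta\neq0$. Then $E$ is flat and unitary, with finite monodromy group $G$ acting on a fiber $E_0$. By \eqref{eq-model} and (U), the local monodromy $g$ around a component of $\Delta$ is a complex reflection of $E_0$.

As $\det g\neq1$, the norm of a generator of $K$, which is bounded, vanishes to positive order along this component. So the curvature current of $ND-K$ in Lemma \ref{lem-degree}(a) dominates a positive multiple of $\Delta$. Hence $\Delta\cdot\alpha=0$.

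The conjugates of $g$ act trivially on all but one irreducible summand of $E_0$. So $E_0$ is irreducible by Lemma \ref{lem-irr}(a). A non-zero invariant in $\wedge^2E_0$ would be non-degenerate and would force $\det g=1$. Hence $\sigma'$ is fiberwise zero.

Let $U'\to\oU$ be a smooth projective $G$-equivariant model of the monodromy cover. On $U'$, the form $s'$ is $E_0$-valued and square integrable, hence holomorphic. Let $U'\to S\to\Alb(U')$ be the Stein factorization of the Albanese map. By \cite[Theorem 13]{Kaw81}, $\kappa(S)\geq0$, and the general fibers of the Iitaka fibration of $S$ are \'etale covers of translates of one abelian subvariety $A\subset\Alb(U')$. This subvariety is stable under $G$.

The $G$-invariant pluricanonical forms of $S$ of a suitable degree define this fibration up to a finite map. They descend to sections of an invertible subsheaf of $\Omega^{\otimes m}(m\Delta+mD)$ for some $m$. This subsheaf has degree at most zero by Lemma \ref{lem-degree}(a). By Lemma \ref{lem-descent}, the equivariant map $E_0^*\to H^0(A,\Omega^1_A)$ given by $s'$ is non-zero, hence injective. So $\dim A=n$, and $S$ is an abelian variety birational to $U'$, with tangent representation $E_0$.

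The reflection $g$ has a fixed point on $U'$, hence on $S$. So it fixes a divisor $H\subset S$ pointwise. Since $E_0$ is irreducible, the sum of the $G$-translates of $H$ is ample. Pull this sum back to $U'$ and push it forward to $\oU$, to obtain a big divisor. Each of its components either is a branch divisor or comes from a divisor exceptional over $S$. Those of the first kind lie in $\Delta+D$. Those of the second kind come from zeros of the top form of $U'$, so they lie in a member of $|m(K+\Delta+D)|$ for some $m$. All components therefore have degree zero, which is impossible for a big divisor.
\end{proof}

\begin{theorem}\label{thm-pos}
Under assumption \eqref{eq-hyp}, we have $\mu_{\min}(T)>0$.
\end{theorem}

\begin{proof}
Let $\cF\subset T$ be the part of the Harder--Narasimhan filtration with positive slopes. It is non-zero by Proposition \ref{prop-K}. The bracket map $\wedge^2\cF\to T/\cF$ vanishes for slope reasons, so $\cF$ is a foliation. Suppose that its conormal sheaf $\cG\subset\Omega$ has rank $r>0$.

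The degree of $\cG$ is non-negative by construction, hence zero by Lemma \ref{lem-degree}(a). Apply Proposition \ref{prop-liouville} to $ND-\det\cG$. By \eqref{eq-curv}, the real-analytic subbundle $\cG\subset V^{0,1}\subset\VV_\CC$ is flat along the leaves of $\cF$. This holds on the open set $U''\subset U^\circ$ where $\cF$ is regular. Being of pure type, $\cG$ is unitary along the leaves.

By Lemma \ref{lem-degree}(b), $\cF$ is generically transverse to some component $\Gamma$ of $\Delta$. At a general point of $\Gamma$, choose coordinates such that $\Gamma=\{t=0\}$ and $\cG$ is spanned by $dw_2,\dots,dw_{r+1}$. The discs $\{w=\text{const}\}$ lie in leaves. By \eqref{eq-model}, the Gram matrix of these forms is bounded and has bounded inverse. By (U), the local monodromy $g\neq1$ acts trivially on $\cG_y$, for all $y$ in a punctured neighborhood of the point.

Now trivialize $\VV$ on the universal cover of $U''$. The real-analytic condition $(g-1)\cG_y=0$ holds on an open set, hence everywhere. By equivariance, all conjugates of $g$ act trivially on $\cG_y$. This contradicts Lemma \ref{lem-irr}(a). So $\cF=T$.
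\end{proof}

\section{Existence of compactifications}\label{sec-exist}

We keep the notation of Section \ref{sec-pos}, but do not assume \eqref{eq-hyp}.

\subsection{Symplectic compactifications}

\begin{proposition}\label{prop-extend}
If $\mu_{\min}(T)>0$, then $\sigma=\sigma'$. In particular, $\sigma$ is regular on $\tX$.
\end{proposition}

\begin{proof}
The hypothesis gives $H^0(\oU,\wedge^2\Omega(ND))=0$ for all $N$.

\medskip
\textbf{Step 1.} The restriction of $\overline{\sigma'}$ to the fibers is a flat section of type $(0,2)$. It defines a holomorphic section of $\wedge^2V^{0,1}=\wedge^2\Omega$ of constant norm, which is zero by (E). So $\sigma'$ is fiberwise zero, and Lemma \ref{lem-phi} applies.

\medskip
\textbf{Step 2.} We show that $e=\phi\oplus\phi^t$ is flat. The section $(1,e)$ of the Higgs bundle of $\CC\oplus\End\VV_\CC$ is killed by the Higgs field. So $\log(1+|e|^2)$ is plurisubharmonic. By Lemma \ref{lem-phi}(b), it defines a singular metric of semipositive curvature on $\cO(ND)$, smooth on $U^\circ$. Proposition \ref{prop-liouville}, with $\cF=T$, shows that the curvature vanishes on $U^\circ$. By \eqref{eq-curv}, the line spanned by $(1,e)$ is flat, and hence so is $e$.

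\medskip
\textbf{Step 3.} We show that $\phi=1$. By semisimplicity, the complex variation $\VV_\CC$ has an endomorphism $\chi$ such that $\chi(1-e)$ is a projector with the same kernel as $1-e$. The restriction of $\chi$ to $E=T$ has constant norm, so it extends to $U_{\reg}$ by (E). Thus $\chi(1-\phi)$ is an idempotent endomorphism of $T_{U_{\reg}}$, and its kernel $\cN$ is a subbundle.

Over $U^\circ$, this subbundle is the kernel of the $\nabla$-closed form $s-s'$. So $\cN$ is a regular foliation on $U_{\reg}$. The curve $C$ is tangent to it by Lemma \ref{lem-phi}(a). The Bott connection is then a holomorphic connection on $f^*(T/\cN)$, so this bundle has degree zero. Extending $\cN$ to a saturated subsheaf of $T$, we obtain a torsion-free quotient of $T$ of degree zero. It must vanish, so $s=s'$.

\medskip
\textbf{Step 4.} The form $\sigma-\sigma'$ now kills all vertical vectors, so it is the pull-back of a $2$-form $\beta$ on $U^\circ$. Since this pull-back is regular over $U_{\reg}$, so is $\beta$. Hence $\beta\in H^0(\oU,\wedge^2\Omega(ND))=0$.
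\end{proof}

\begin{theorem}\label{thm-sym}
Suppose that $X$ is $\QQ$-factorial and terminal, and that $\mu_{\min}(T)>0$. Then $\pi$ is the restriction, over an open subset $U\subset B$, of a Lagrangian fibration $\opi\colon\oX\to B$ of a projective $\QQ$-factorial terminal symplectic variety whose form extends $\sigma$.
\end{theorem}

\begin{proof}
Let $B_1$ be a normal projective compactification of $U$, with a very ample divisor $A$. For every line bundle $L$ on $X$, we claim that
\begin{equation}\label{eq-growth}
h^0(X,L+m\pi^*A)\leq c_L(1+m)^n\qquad(m\geq0)
\end{equation}
for a constant $c_L$. Indeed, over $U_{\reg}$ the torsion-free sheaf $\pi_*L$ embeds in a direct sum of line bundles. For a line bundle $L'$ on $\oU$, the space $H^0(U_{\reg},L')$ is the union of the spaces $H^0(\oU,L'+kD)$. So \eqref{eq-growth} follows from Lemma \ref{lem-jets} with $\cF=T$, because $D\cdot\alpha=0$.

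\medskip
\textbf{Step 1.} We compactify $X$. Take a normal projective compactification mapping to $B_1$, and let $X_1$ be a relative minimal model of a resolution of it \cite{BCHM10}. Then $X_1$ is $\QQ$-factorial and terminal. It contains $X$, since $X$ is $\QQ$-factorial and terminal.

By Proposition \ref{prop-extend}, $G=\operatorname{div}(\sigma^n)$ is an effective canonical divisor on $X_1$, disjoint from $X$. By \eqref{eq-growth} with $m=0$, the numbers $h^0(X_1,kG+L)$ are bounded in $k$ for each $L$. So $K_{X_1}$ has numerical dimension $\kappa_\sigma=0$. By \cite{Dru11,Gon11}, an MMP with scaling ends with a model $X_2$ whose canonical class is numerically trivial. The steps take place in the support of $G$, and $G$ is contracted. Thus $X\subset X_2$, and $X_2$ is symplectic.

\medskip
\textbf{Step 2.} We extend the fibration. Let $M\subset X_2$ be the strict transform of the pull-back of a general member of $|A|$. The system $|M|$ has no fixed components and no base points on $X$. Clearly $\kappa(M)\geq n$, and \eqref{eq-growth} gives $\kappa_\sigma(M)\leq n$.

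So for small rational $\epsilon>0$, the klt pair $(X_2,\epsilon M)$ satisfies $\kappa=\kappa_\sigma$. It therefore has a good minimal model \cite[Theorem 4.3]{GL13}, and an MMP with scaling terminates \cite[Corollary 2.9]{HX13}. Its steps take place in the base locus of $|M|$, so they are flops away from $X$. The output $\oX$ is a $\QQ$-factorial terminal symplectic variety containing $X$, on which $M$ is semiample.

Let $\opi\colon\oX\to B$ be the fibration defined by $M$; then $\dim B=n$. Since $M|_X\sim\pi^*A$, its restriction to $X$ factors through a morphism $U\to B$. This morphism is injective, because the sections of multiples of $A$ give sections of multiples of $M$. By Zariski's main theorem it is an open immersion. Finally $\opi^{-1}(U)=X$, because $\pi$ is proper.
\end{proof}

\subsection{Irreducible symplectic compactifications}\label{ss-irr}

\begin{proof}[Proof of Theorem \ref{thm-iff}]
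Assume (1). By Theorem \ref{thm-known}(b), every prime divisor of $B$ is ample, so it meets the complete curve $C\subset U$. Hence $\codim_B(B\setminus U)\geq2$. By equidimensionality, $\oX\setminus X$ has codimension at least two as well, and every vertical prime divisor of $X$ dominates a divisor of $U$.

Let $U'\to U$ be admissible, and let $Y$ be the normalization of $\oX$ in the function field of $X\times_UU'$. By Abhyankar's lemma, $Y\to\oX$ is quasi-\'etale, so $Y$ is irreducible symplectic. The variation attached to the induced Lagrangian fibration of $Y$ is the pull-back of $\VV$. It is irreducible by Theorem \ref{thm-known}(b). If its monodromy were trivial, the global invariant cycle theorem would give a non-zero reflexive $1$-form on $Y$, which is impossible. This proves (2).

Now assume (2). If $\pi$ were isotrivial with $\Delta=0$, the monodromy cover would be admissible and would trivialize $\VV$. So \eqref{eq-hyp} holds. Theorems \ref{thm-pos} and \ref{thm-sym} give a symplectic compactification $\opi\colon\oX\to B$. It remains to show that $\oX$ is irreducible symplectic.

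Let $Y\to\oX$ be a finite quasi-\'etale cover. Take a further such cover $Y'=\prod_j Z_j$ as in Theorem \ref{thm-known}(a), with factors of positive dimension. At most one factor is an abelian variety, and the others have no reflexive $1$-forms. So $\sigma$ pulls back to a sum of symplectic forms on the factors, and every non-abelian factor is irreducible symplectic. Let $Y'\to B'\to B$ be the Stein factorization, and let $U'\subset B'$ be the preimage of $U$.

The cover $U'\to U$ is admissible. Indeed, let $\Gamma'\subset U'$ be a prime divisor over $\Gamma\subset U$, and let $P\subset X$ be a prime divisor dominating $\Gamma$. Near the generic point of $\Gamma$, the product $X\times_UU'$ is irreducible by flatness, so $Y'$ maps finitely onto it. Hence some prime divisor of $Y'$ dominates both $P$ and $\Gamma'$. It is unramified over $P$, so the ramification index of $\Gamma'$ divides the multiplicity of $P$ in $\pi^*\Gamma$.

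The general fibers of $Y'\to B'$ are \'etale covers of those of $\pi$. So the associated variation $\VV'$ is the pull-back of $\VV$. By (2), it is irreducible and has non-trivial monodromy.

We now argue as in \cite[Section 3.2]{LLX25}. Since $H^1(Z_j,\cO)=0$ for all but at most one $j$, the pull-back to $Y'$ of a very ample line bundle on $B'$ is an exterior product of globally generated line bundles. So $Y'\to B'$ is a product of fibrations of the $Z_j$. Their general fibers are isotropic and their dimensions add up to $n$, so each of them is Lagrangian. Thus each factor contributes a non-zero direct summand to $\VV'$, and there is only one factor.

This factor is not an abelian variety, since a fibration of an abelian variety by translates of a subtorus has trivial monodromy. So $Y'$ is irreducible symplectic. The reflexive forms on $Y$ inject into those on $Y'$, and are therefore generated by $\sigma$. This proves (1), together with the last assertion of the theorem.
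\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Extend $\pi_0$ to $\pi\colon X\to U$ by Lemma \ref{lem-proper}. Since very general fibers are simple, $\VV$ stays irreducible on every finite cover of $U$. Since $\pi$ is not isotrivial, the monodromy is infinite, by the theorem of the fixed part. So condition (2) of Theorem \ref{thm-iff} holds, and that theorem gives $\oX\to B$.
\end{proof}

\subsection{Variant}

If only a symplectic compactification is wanted, all assumptions on the fibers can be traded for one on the curve.

\begin{corollary}
Let $\pi\colon X\to U$ be a Lagrangian fibration of a $\QQ$-factorial terminal symplectic variety. If $T_U$ is ample on some complete curve $C\subset U_{\reg}$, then the conclusion of Theorem \ref{thm-sym} holds.
\end{corollary}

\begin{proof}
A subsheaf $\cG\subset\Omega$ of rank $r>0$ gives a non-zero section of $\wedge^r\Omega\otimes\det\cG^{-1}$. Pull it back to $\tC\times\oU$ and take its leading term along the graph of $f$. We obtain a non-zero map
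\[
f^*\det\cG\longrightarrow\Sym^kf^*\Omega\otimes\wedge^rf^*\Omega
\]
for some $k\geq0$. The dual of the target is ample, so $\cG$ has negative degree. Hence $\mu_{\min}(T)>0$.
\end{proof}

\end{document}
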